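\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\P{{\mathcal P}}
\def\T{{\mathcal T}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\bD{{\mathbf D}}
\def\dsg#1{\bD_{\rm sg}({#1})}
\def\Lo{\otimes^{\mathbf L}}
\def\lto{\longrightarrow}
\def\Perf{\operatorname{Perf}}
\def\Hom{\operatorname{Hom}}
\def\RHom{{\mathbf R}\!\operatorname{Hom}}
\def\HH{\operatorname{HH}}
\def\Ann{\operatorname{Ann}}
\def\Ker{\operatorname{Ker}}
\def\Spec{\operatorname{Spec}}
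\def\Sing{\operatorname{Sing}}
\def\str{\operatorname{str}}
\def\holim{\operatorname{holim}}

\title[Reconstruction of embedded singularities]{Reconstruction of embedded
singularities from their DG categories of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two closed subschemes of a regular affine scheme $Y$ over a field
have Morita equivalent DG categories of singularities, linearly over $Y,$ if and
only if they coincide near their singular loci. The singularities are arbitrary.
We also show that a complete Gorenstein singularity of dimension $d$ is recovered
as a Hochschild cohomology ring relative to $d+1$ suitable coordinates.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a regular noetherian ring of finite Krull dimension, and let
$X=\Spec R,$ where $R=Q/I,$ be a closed subscheme of $Y=\Spec Q.$ We write
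$\bD^b(R)$ for the bounded derived category of finitely generated $R$-modules
with its standard DG enhancement, and $\Perf(R)$ for the subcategory of perfect
complexes.

\begin{definition}
The DG category of singularities $\dsg{X}=\dsg{R}$ is the DG quotient
$\bD^b(R)/\Perf(R).$
\end{definition}

Its homotopy category was introduced by Buchweitz \cite{Bu} and Orlov \cite{O1}.
It does not change when $X$ is replaced by an open neighborhood of the singular
locus $\Sing(X)$ \cite{O1}. Up to direct summands, it depends only on the formal
completion of $X$ along $\Sing(X)$ \cite{O2}.

The reconstruction problem asks for a converse. Hua and Keller \cite{HK} proved
that a complex isolated hypersurface singularity is determined by its dimension
and its $\CC$-linear DG category of singularities. They identify the zeroth
Hochschild cohomology with the Tyurina algebra and apply the Mather--Yau theorem.
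Kalck \cite{K2} completed the classification for these singularities. For some
other classes of rings the category is known to determine the singular locus as a
topological space \cite{Ma}; see also \cite{LZ}.

In general, the category with only its linear structure over the ground field
determines neither the singularity nor its dimension. This is shown by Kn\"orrer
periodicity \cite{Kn}. There are also equivalences between the categories of the
quotient singularities $\frac12(1,1,1)$ and $\frac14(1,1)$ and of the artinian
ring $\CC[x,y,z]/(x,y,z)^2$ (see \cite{K1,K2}). So a general converse has to use
more structure.

The category $\dsg{X}$ is linear over $Q,$ and we prove that this structure is
always sufficient. Namely, if $Q$ contains a field, then $\dsg{X}$ and $\dsg{X'}$
are Morita equivalent over $Q$ if and only if $X$ and $X'$ have the same singular
locus and coincide in a neighborhood of it (Theorem \ref{main}). The schemes need
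not be reduced or Cohen--Macaulay, the singularities need not be isolated, and the
characteristic is arbitrary. In fact, we attach an ideal of $Q$ to every
$Q$-linear DG category and show that for $\dsg{X}$ it agrees with $I$ at every
singular point. Thus an integral subscheme with even one singular point is
recovered completely, although its category of singularities vanishes on the
regular locus.

For Gorenstein singularities less structure is needed. If a complete Gorenstein
local ring $R$ of dimension $d$ is finite over $Q=k[[x_0,\dots,x_d]],$ has residue
field $k,$ and the $x_i$ are independent in its cotangent space, then $R$ itself is
a zeroth Hochschild cohomology ring relative to $Q$ (Theorem \ref{center}).

These results solve the embedded form of the reconstruction problem. They do not
decide whether a complex isolated Gorenstein singularity that is not a hypersurface
is always determined by its $\CC$-linear DG category alone. We compare the two forms
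of the problem in the last section.

\section{Annihilators}

Let $Q$ be a commutative ring. For a small $Q$-linear DG category $\C,$ let
$\Perf(\C)$ be the category of perfect $\C$-modules. We use the same symbol for a
pretriangulated DG category and its homotopy category, and $\langle G\rangle$
denotes the thick subcategory generated by $G.$

We need the following standard facts \cite{Dr,Ke1}. The product $\C\Lo_Q\B$ is
computed by replacing one factor by a quasi-equivalent category whose morphism
complexes are h-flat over $Q.$ It preserves full embeddings, Morita equivalences and
DG quotients. The triangulated category $\Perf(\C/\N)$ is the idempotent completion of
the Verdier quotient $\Perf(\C)/\Perf(\N).$ In particular, a morphism of $\Perf(\C)$
vanishes there if and only if it factors through an object of $\Perf(\N).$ Finally,
for a noetherian ring $R$ and $U,V\in\bD^b(R)$ there is a natural triangle
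\begin{equation}\label{tate}
\RHom_R(U,R)\Lo_R V\lto\RHom_R(U,V)\lto\dsg{R}(U,V).
\end{equation}

\begin{definition}
The annihilator $\Ann_Q\C$ is the ideal of all $f\in Q$ such that, for every small
$Q$-linear DG category $\B,$ the element $f$ kills all morphisms of the triangulated
category $\Perf(\C\Lo_Q\B).$
\end{definition}

The factors $\B$ are essential. For $Q=k[[x]]$ and $R=Q/(x^2),$ the element $x$
kills the triangulated category $\dsg{R},$ but we will see that it is not in the
annihilator.

\begin{lemma}\label{formal}
The ideal $\Ann_Q\C$ is a Morita invariant with the following properties.
\begin{enumerate}
\item If $\C'$ is a full subcategory of $\Perf(\C)$ or a DG quotient of $\C,$ then
$\Ann_Q\C\subseteq\Ann_Q\C'.$
\item If $\C$ is linear over $Q/J,$ then $J\subseteq\Ann_Q\C.$
\item Any homomorphism $Q\to Q'$ sends $\Ann_Q\C$ into $\Ann_{Q'}(\C\Lo_Q Q').$
\item Let $\pi:Q\to Q'$ be a homomorphism that has a ring section. If $\C$ is
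$Q'$-linear and is regarded as $Q$-linear through $\pi,$ then
$\pi(\Ann_Q\C)\subseteq\Ann_{Q'}\C.$
\end{enumerate}
\end{lemma}
\begin{proof}
Morita invariance and (1) follow from the facts above, since it is enough to test
identity morphisms. In (2) take $\B$ to be h-flat. Then $J$ kills the morphism
complexes of $\C\otimes_Q\B,$ and hence all modules over it. Property (3) follows from
$(\C\Lo_Q Q')\Lo_{Q'}\B\cong\C\Lo_Q\B.$

For (4), let $\B'$ be h-flat over $Q',$ and use the section to form
$\B=Q\otimes_{Q'}\B'.$ This category is h-flat over $Q,$ and
$\C\otimes_Q\B=\C\otimes_{Q'}\B'.$ An element $f\in Q$ acts on the latter as $\pi(f).$
\end{proof}

We now pass to the local situation. For a noetherian local ring $(R,\m,k),$ let
$\D(R)\subset\bD^b(R)$ and $\P(R)\subset\Perf(R)$ consist of the complexes with
cohomology of finite length. Put
$$
\T(R)=\D(R)/\P(R).
$$
This category is generated by $k.$ By \cite[Lemma 2.6]{O2} the functor
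$\T(R)\to\dsg{R}$ is fully faithful. The reason, which applies to any local ring, is
that a morphism from a perfect complex $P$ to an object of $\D(R)$ factors through the
tensor product of $P$ with the Koszul complex on high powers of generators of $\m.$

Let $(Q,\n,k)$ be a regular local ring, not necessarily containing a field. We say
that a homomorphism $\varphi:Q\to R$ satisfies condition {\sf (F)} if
\begin{itemize}
\item $R$ is local, finite over $Q,$ and has the same residue field $k;$
\item the map $\n/\n^2\to\m/\m^2$ is injective;
\item $\Ker\varphi\ne0,$ or equivalently $\dim R<\dim Q.$
\end{itemize}
For example, {\sf (F)} holds for $R=Q/I$ with $0\ne I\subseteq\n^2.$

Assume {\sf (F)} and put $n=\dim Q.$ Choose a quasi-isomorphism $F\to R,$ where $F$ is
a graded commutative DG $Q$-algebra which is free of finite rank over $Q$ and is
concentrated in degrees $[-n,0].$ To construct $F,$ write $R$ as a quotient of a finite
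free $Q$-algebra, kill cohomology by Tate's adjunction of variables, and take the
canonical truncation in degree $-n.$ The last term is free because it is an $n$-th
syzygy over $Q.$

Let $A$ be a nonzero quotient ring of $R,$ and put
$$
K=F\otimes_Q A.
$$
This is a model of $R\Lo_Q A,$ free of finite rank over $A.$ Let $\bD^b(K)$ and
$\D(K)$ be the derived categories of DG $K$-modules whose total cohomology is
finitely generated and of finite length respectively. The ring $H^0(K)=R\otimes_Q A$ is
local with residue field $k,$ so that $\D(K)=\langle k\rangle.$ For $U\in\bD^b(R)$ and
$V\in\bD^b(A)$ we put $U\boxtimes V=U\Lo_Q V\in\bD^b(K).$ On the DG level, this is the
tensor product over $Q$ of a semifree $F$-module and a semifree $A$-module.

The next lemma is a K\"unneth formula over $Q.$ For related formulas over a field see
\cite{Lu}, and for the description of such products by singular supports see \cite{AG}.

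\begin{lemma}\label{kunneth}
Assume {\sf (F)}. For $U,U'\in\bD^b(R)$ and $V,V'\in\bD^b(A)$ the natural map
\begin{equation}\label{kun}
\RHom_R(U,U')\Lo_Q\RHom_A(V,V')\lto\RHom_K(U\boxtimes V,\,U'\boxtimes V')
\end{equation}
is an isomorphism. The functor $\boxtimes$ induces an equivalence
$$
\Perf\bigl(\D(R)\Lo_Q\D(A)\bigr)\stackrel{\sim}{\lto}\D(K).
$$
\end{lemma}
\begin{proof}
The map (\ref{kun}) is an isomorphism for $U=R$ and $V=A,$ hence for all perfect $U$
and $V.$ In general, choose maps $U_j\to U$ and $V_j\to V$ from perfect complexes whose
cones lie in degrees $\le -j.$ The complexes $U',V'$ and $U'\boxtimes V'$ have bounded
cohomology, and $Q$ has finite global dimension. Therefore, in any fixed degree, the
cohomology of both sides does not change when $U,V$ are replaced by $U_j,V_j$ with
$j\gg0.$ This proves the first assertion, and so the induced functor is fully faithful.

It remains to show that $k$ is a direct summand of $k\boxtimes k.$ Both are modules
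over the quotient $F\otimes_Q k$ of $K,$ and it is enough to split off $k$ there. Let
$x_1,\dots,x_n$ be regular parameters of $Q,$ and let $E$ be their Koszul algebra over
$Q.$ We have quasi-isomorphisms of DG algebras
$$
F\otimes_Q k\longleftarrow F\otimes_Q E\lto R\otimes_Q E=:C.
$$
Under the resulting equivalence $k\boxtimes k$ corresponds to the $C$-module
$\Lambda=k\otimes_R C.$

By {\sf (F)} the images of the $x_i$ are part of a minimal system of generators of $\m.$
Hence the acyclic closure $G$ of $k$ over $R$ is obtained from $C$ by adjoining exterior
and divided power variables. In particular, $G$ is a free graded $C$-module with a basis
containing $1.$ The theorem of Gulliksen and Schoeller \cite[Th.~6.3.5]{Av} says that
$G$ is a minimal free resolution of $k.$ So $k\otimes_R G$ has zero differential, and the
projection onto its summand $\Lambda\cdot1$ is a map of DG $C$-modules. The composition
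$$
G\lto k\otimes_R G\lto\Lambda\lto k
$$
is the augmentation, which is a quasi-isomorphism. Thus $k$ is a direct summand of
$\Lambda.$
\end{proof}

Let $\Delta$ denote the ring $A,$ regarded as a $K$-module by means of the multiplication
$K\to R\otimes_Q A\to A.$ It is free of rank one over $A.$ On the other hand, $R$ has rank
zero over $Q.$ The following lemma comes from comparing these two ranks.

\begin{lemma}\label{trace}
Assume {\sf (F)} and let $f\in Q.$ If the endomorphism $f:\Delta\to\Delta$ factors in
$\bD^b(K)$ through an object of $\langle R\boxtimes k\rangle,$ then the image of $f$ in
$A$ is zero.
\end{lemma}
\begin{proof}
Extension and restriction of scalars along $A\to K$ are adjoint functors between
$\bD^b(A)$ and $\bD^b(K).$ Both preserve perfect modules, so they induce adjoint functors
on the Verdier quotients by perfect modules. Since $R\boxtimes k=K\Lo_A k,$ we get
$$
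\Hom_{\bD^b(K)/\Perf(K)}\bigl((R\boxtimes k)[i],\Delta\bigr)
\cong\Hom_{\dsg{A}}(k[i],A)=0
$$
for all $i.$ Hence every morphism from an object of $\langle R\boxtimes k\rangle$ to
$\Delta$ factors through a perfect module. A perfect module is a direct summand of a finite
semifree one. So we may write $f=\beta\alpha$ with
$$
\Delta\stackrel{\alpha}{\lto}P\stackrel{\beta}{\lto}\Delta,
$$
where $P$ is a semifree $K$-module with a finite homogeneous basis $p_1,\dots,p_s.$

Represent $\alpha\beta$ by a $K$-linear chain map $g:P\to P.$ Over $A,$ both $P$ and
$\Delta$ are bounded complexes of finite free modules. On such complexes the supertrace is
homotopy invariant and cyclic. Therefore
$$
f=\str_A(\beta\alpha\,|\,\Delta)=\str_A(g\,|\,P)\quad\text{in }A.
$$
Write $g(p_i)=\sum_j g_{ij}p_j.$ Then $g_{ii}\in K^0=F^0\otimes_Q A,$ and
$$
\str_A(g\,|\,P)=\sum_i(-1)^{\deg p_i}\str_A(g_{ii}\,|\,K).
$$
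For $a\in F^0$ and $b\in A$ we have $\str_A(a\otimes b\,|\,K)=b\cdot\str_Q(a\,|\,F).$
Multiplication by $a$ is a chain endomorphism of $F.$ Since $\Ker\varphi\ne0,$ the complex
$F$ becomes acyclic over the fraction field of $Q.$ Hence $\str_Q(a\,|\,F)=0,$ all terms of
the sum vanish, and $f=0$ in $A.$
\end{proof}

\begin{proposition}\label{local}
If $\varphi:Q\to R$ satisfies {\sf (F)}, then
$$
\Ann_Q\dsg{R}=\Ann_Q\T(R)=\Ker\varphi.
$$
\end{proposition}
\begin{proof}
Lemma \ref{formal} gives $\Ker\varphi\subseteq\Ann_Q\dsg{R}\subseteq\Ann_Q\T(R).$ Let
$f\in\Ann_Q\T(R),$ and take $A=R/\m^N$ and $\B=\D(A).$ By Lemma \ref{kunneth} the category
$\Perf(\T(R)\Lo_Q\B)$ is the idempotent completion of the quotient of $\D(K)$ by the thick
subcategory generated by the objects $P\boxtimes V$ with $P\in\P(R)$ and $V\in\D(A).$ This
subcategory is contained in $\langle R\boxtimes k\rangle.$

The module $\Delta$ has finite length, so it defines an object of the quotient, and $f$
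acts on it by zero. Hence $f:\Delta\to\Delta$ factors through
$\langle R\boxtimes k\rangle.$ Lemma \ref{trace} shows that $\varphi(f)\in\m^N.$ This holds
for all $N,$ and $\varphi(f)=0$ by Krull's intersection theorem.
\end{proof}

An embedding in a regular scheme is usually not minimal at a given singular point. We
remove the extra coordinates after completion, and here we use that $Q$ contains a field.

\begin{proposition}\label{global}
Let $Q$ be a regular ring containing a field, let $R=Q/I,$ and let $\p\supseteq I$ be a
prime ideal such that $R_\p$ is not regular. Then
$$
\bigl(\Ann_Q\dsg{R}\bigr)Q_\p=IQ_\p.
$$
\end{proposition}
\begin{proof}
The annihilator contains $I$ by Lemma \ref{formal}(2). Conversely, let
$f\in\Ann_Q\dsg{R}.$ Denote by $\widehat Q$ the completion of $Q_\p,$ by $k$ its residue
field, and put $\widehat R=R\otimes_Q\widehat Q.$ The first two terms of (\ref{tate})
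commute with flat base change. Hence the functor
$$
\dsg{R}\otimes_Q\widehat Q\lto\dsg{\widehat R}
$$
is fully faithful. It sends $Q/\p$ to the generator $k$ of $\T(\widehat R).$ By
Lemma \ref{formal}(3) and (1), we obtain $f\in\Ann_{\widehat Q}\T(\widehat R).$

By Cohen's theorem we can write $\widehat Q=k[[x_1,\dots,x_n]],$ where
$x_{r+1},\dots,x_n$ lie in $I\widehat Q$ and span its image in the cotangent space. The
projection $\pi:\widehat Q\to Q'=k[[x_1,\dots,x_r]]$ has a ring section, and $\widehat R$ is
the quotient of $Q'$ by an ideal contained in the square of the maximal ideal. This ideal is
nonzero because $\widehat R$ is not regular. Thus $Q'\to\widehat R$ satisfies {\sf (F)}. By
Lemma \ref{formal}(4) and Proposition \ref{local}, the element $\pi(f)$ vanishes in
$\widehat R.$ So $f$ vanishes in $R_\p.$
\end{proof}

\begin{corollary}\label{integral}
In the situation of Proposition \ref{global}, if $I$ is prime, then $I=\Ann_Q\dsg{R}.$
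\end{corollary}
\begin{proof}
In this case the map $R\to R_\p$ is injective.
\end{proof}

\begin{theorem}\label{main}
Let $Q$ be a regular ring of finite Krull dimension containing a field, and let $X$ and $X'$
be closed subschemes of $Y=\Spec Q.$ The following conditions are equivalent.
\begin{enumerate}
\item The DG categories $\dsg{X}$ and $\dsg{X'}$ are Morita equivalent over $Q.$
\item We have $\Sing(X)=\Sing(X'),$ and there is an open subset $W\subseteq Y$ containing
this set such that $X\cap W=X'\cap W$ as subschemes.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I$ and $I'$ be the ideals of $X$ and $X'.$ Assume (1), so that the two categories have
the same annihilator $J.$ If $\p\in\Sing(X),$ then $JQ_\p=IQ_\p$ is a proper ideal by
Proposition \ref{global}.

We claim that $\p\in\Sing(X').$ By (\ref{tate}), the category $\dsg{X}\otimes_Q Q_\p$ is Morita
equivalent to $\dsg{Q_\p/IQ_\p},$ and the latter is nonzero exactly when $\p\in\Sing(X).$ The
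same holds for $X',$ so the singular loci coincide. Applying Proposition \ref{global} to $X',$
we get
$$
IQ_\p=JQ_\p=I'Q_\p
$$
at every singular point. The set of points at which two coherent ideals agree is open, and
we take it as $W.$

Conversely, restriction to an open subscheme containing the singular locus induces an
equivalence of categories of singularities \cite[Prop.~1.14]{O1}. It is given by a $Q$-linear
DG functor. So under (2) both categories are equivalent to $\dsg{X\cap W}$ over $Q.$
\end{proof}

\begin{remark}{\rm
Proposition \ref{global} gives more than the theorem. Suppose that $\dsg{X}$ is obtained from
some $Q/J$-linear DG category by passing to full subcategories, DG quotients and Morita
equivalent categories over $Q.$ Then Lemma \ref{formal} shows that $X\subseteq\Spec Q/J$ near
$\Sing(X).$ In this sense, $X$ is locally the smallest subscheme of $Y$ over which its category
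of singularities is defined.}
\end{remark}

\section{Finite morphisms and Hochschild cohomology}

Condition {\sf (F)} does not require $Q\to R$ to be surjective. For a singularity of
dimension $d$ it allows us to take $Q$ of dimension $d+1,$ however large the embedding
dimension is. Proposition \ref{local} then recovers the image of $\Spec R$ in $\Spec Q,$ and we
obtain the following corollary.

\begin{corollary}
Let $Q\to R$ satisfy {\sf (F)}. Assume that $R$ is a normal domain and that $\Spec R$ is
birational onto its image in $\Spec Q.$ Then $R$ is the normalization of $Q/\Ann_Q\dsg{R}.$
\end{corollary}

For Gorenstein rings neither normality nor birationality is needed. For a $Q$-linear DG
category $\C$ put $\C^e=\C\Lo_Q\C^{\rm op},$ and let
$$
\HH^*(\C/Q)=H^*\RHom_{\C^e}(\C,\C)
$$
be its Hochschild cohomology relative to $Q.$ It is a Morita invariant. The proof of the next
theorem follows the pattern of Keller's comparison, over a field, of the Hochschild cohomology of
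a category of singularities with the stable extensions of the diagonal \cite{Ke2}.
Lemma \ref{kunneth} makes such a comparison possible over $Q.$ Since the relative dimension is
negative, the passage to the quotient then has no effect in degree zero.

\begin{theorem}\label{center}
Let $Q\to R$ satisfy {\sf (F)}, where $Q$ is complete and $R$ is Gorenstein. Then the natural
map of $Q$-algebras
$$
R\lto\HH^0(\T(R)/Q)
$$
is an isomorphism.
\end{theorem}
\begin{proof}
Write $\D=\D(R),$ $\T=\T(R)$ and $c=\dim Q-\dim R\ge1.$ Since $\T$ is a DG quotient of $\D,$ we
have $\T\Lo_{\D}\T\cong\T,$ and therefore
$$
\RHom_{\T^e}(\T,\T)\cong\RHom_{\D^e}(\D,\T).
$$

Take $A=R,$ so that $K=F\otimes_Q R$ and $\Delta=R.$ As $R$ is Gorenstein, the functor
$U\mapsto U^*=\RHom_R(U,R)$ is a duality on $\D.$ Using this duality and Lemma \ref{kunneth}, we
identify $\D$-bimodules with right DG modules over $\D(K).$ Consider the two functors
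$$
h(L)=\RHom_K(L,\Delta),\qquad g(L)=\RHom_K(L,K)\Lo_K\Delta
$$
on $\bD^b(K).$ For $U,V\in\D,$ adjunction and (\ref{kun}) give natural isomorphisms
\begin{align*}
h(U\boxtimes V)&\cong\RHom_R(U\Lo_R V,R)\cong\RHom_R(U,V^*),\\
g(U\boxtimes V)&\cong(U^*\boxtimes V^*)\Lo_K\Delta\cong U^*\Lo_R V^*.
\end{align*}
Thus the diagonal bimodule $\D$ corresponds to the restriction of $h$ to $\D(K).$ By (\ref{tate})
and the full faithfulness of $\T\to\dsg{R},$ the fiber of the bimodule map $\D\to\T$ corresponds
to the restriction of $g.$

Let $x_1,\dots,x_n$ be regular parameters of $Q.$ Put $Q_j=Q/(x_1^j,\dots,x_n^j)$ and
$\Delta_j=\RHom_Q(Q_j,\Delta)\in\D(K).$ For $L\in\D(K)$ we have
$$
\RHom_K(L,\Delta_j)\cong\RHom_Q(Q_j,h(L)).
$$
The homotopy colimit of these complexes is the local cohomology of $h(L)$ at $\n.$ It equals
$h(L),$ because the cohomology of $h(L)$ is $\n$-torsion. So, as a module over $\D(K),$ the functor
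$h$ is the homotopy colimit of the modules represented by the $\Delta_j.$ For $t=h$ or $t=g,$ the
Yoneda lemma now gives
$$
\RHom(h,t)\cong\holim_j\, t(\Delta_j)\cong\holim_j\bigl(Q_j\Lo_Q t(\Delta)\bigr)\cong t(\Delta).
$$
The middle isomorphism holds because $Q_j$ is perfect over $Q.$ The last one holds because the
cohomology modules of $t(\Delta)$ are finitely generated over the complete ring $Q.$ We obtain a
triangle
$$
g(\Delta)\lto\RHom_K(\Delta,\Delta)\lto\RHom_{\T^e}(\T,\T).
$$

Since $R$ is Gorenstein, $\RHom_Q(R,Q)\cong R[-c].$ Base change gives $\RHom_R(K,R)\cong K[-c],$
where $R$ acts through the second factor of $K.$ Hence
$$
\RHom_K(\Delta,K)\cong\RHom_R(\Delta,R)[c]\cong R[c].
$$
The algebra $K$ lies in nonpositive degrees, so $g(\Delta)$ has cohomology only in degrees
$\le -c\le-1.$ It follows that
$$
\HH^0(\T/Q)\cong H^0\RHom_K(\Delta,\Delta)=R.
$$
This isomorphism is $R$-linear and preserves the unit, so it is inverse to the natural map.
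\end{proof}

\begin{corollary}\label{gor}
Let $Q$ be a complete regular local ring, and let $R$ and $R'$ be Gorenstein $Q$-algebras
satisfying {\sf (F)}. Then $\dsg{R}$ and $\dsg{R'}$ are Morita equivalent over $Q$ if and only if
$R\cong R'$ as $Q$-algebras.
\end{corollary}
\begin{proof}
Consider an object $U$ of the idempotent completion of $\dsg{R}$ whose identity is killed by a power
of $\n.$ For $j\gg0$ it is a direct summand of $U\Lo_Q Q_j,$ hence of an object of $\T(R).$
Conversely, every object of $\T(R)$ is killed by a power of $\n.$ So a $Q$-linear Morita equivalence
induces one between $\T(R)$ and $\T(R'),$ and Theorem \ref{center} applies. The other implication is
clear.
\end{proof}

\section{Linear structures and enhancements}

Theorem \ref{main} uses the linear structure on the DG level. The action of $Q$ on the triangulated
category is not enough. Indeed, let $Q=\CC[[x,y,z]],$ fix $N\ge3,$ and put
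$$
R_\lambda=Q/(x^2+y^2+z^2+\lambda x^N),\qquad\lambda\in\CC.
$$
Each $R_\lambda$ is an ordinary double point. Its triangulated category of singularities is the
category of finite dimensional vector spaces, with the identity as the shift functor and with the
maximal ideal of $Q$ acting by zero. However, the defining ideals are pairwise distinct. Thus we get
the following corollary.

\begin{corollary}
The categories $\dsg{R_\lambda}$ are pairwise inequivalent $Q$-linear DG enhancements of one
$Q$-linear triangulated category. In particular, no neighborhood of finite order of $\Sing(X)$ in $X$
determines $\dsg{X}$ as a $Q$-linear DG category.
\end{corollary}

Phenomena of this kind have been seen before. Schlichting \cite{Sc} and Dugger and Shipley \cite{DS}
distinguished the stable categories of $\ZZ/p^2$ and $\FF_p[x]/(x^2),$ which are equivalent as
triangulated categories. Angeltveit \cite{An} showed that the topological Hochschild cohomology of
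Morava K-theory depends on the choice of its $A_\infty$-structure.

For the base ring $\ZZ$ the linear structure is no additional datum. Theorem \ref{center} then gives
a reconstruction from the DG category alone.

\begin{corollary}
Let $(R,\m)$ be a finite Gorenstein local ring with residue field $\FF_p$ and $p\notin\m^2.$ Then
$R\cong\HH^0(\dsg{R}/\ZZ).$
\end{corollary}
\begin{proof}
The map $\ZZ_p\to R$ satisfies {\sf (F)}, and $\dsg{R}=\T(R).$ The morphism complexes of this category
are killed by a power of $p.$ Hence its enveloping categories over $\ZZ$ and over $\ZZ_p$ are
quasi-equivalent, and we can apply Theorem \ref{center}.
\end{proof}

Finally, let us return to the problem over $\CC.$ Let $R$ and $R'$ be complete Gorenstein local
$\CC$-algebras of dimension $d$ with residue field $\CC,$ and assume that they are singular. A general
choice of $d+1$ elements of $\m$ defines a map $\CC[[x_0,\dots,x_d]]\to R$ satisfying {\sf (F)}. By
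Corollary \ref{gor}, the rings $R$ and $R'$ are isomorphic exactly when such maps can be chosen for both
so that $\dsg{R}$ and $\dsg{R'}$ become Morita equivalent over $\CC[[x_0,\dots,x_d]].$ We do not know
whether, for isolated singularities, the existence of a $\CC$-linear equivalence always allows such a
choice.

\end{document}
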